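\documentclass[reqno, 11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, bm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ol}{\overline}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\fB}{\mathfrak B}
\newcommand{\bu}{\bm u}
\newcommand{\bv}{\bm v}
\newcommand{\bx}{\bm x}
\newcommand{\by}{\bm y}
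\newcommand{\bz}{\bm z}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Fpx}{\mathbb F_p^{\times}}
\DeclareMathOperator{\Hom}{Hom}

\title{Testing linear-invariant properties by random lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider colorings of $\F_p^n$ by a fixed finite set of colors. Tidor and Zhao showed that the linear-invariant properties of such colorings that have an oblivious one-sided tester are exactly the semi subspace-hereditary ones, as Bhattacharyya, Grigorescu, and Shapira had conjectured. We give a short proof of this theorem, of its proximity oblivious counterpart, and of the induced arithmetic removal lemma behind both.

The main step is a lifting theorem for polynomial factors. It lets us repair a coloring by mapping its domain at random into the domain of a later coloring in a sequence. All non-zero points are treated alike, so no patching or Ramsey theory is needed near the origin. The proof also dispenses with subatom selection and with the equidistribution theory of non-classical polynomials. Its two external inputs are the inverse theorem for the Gowers norms and the theorem that biased classical polynomials have bounded rank.
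\end{abstract}

\maketitle

\section{Introduction}
\label{sec-intro}

A property tester inspects a small random part of a large object and must tell objects with a given property from objects that are far from having it. The model example is the test of Blum, Luby, and Rubinfeld~\cite{BLR93} for linearity of a function $\F_p^n\to\F_p$. Linearity, like most algebraic properties, does not depend on the choice of basis, and Kaufman and Sudan~\cite{KS08} proposed studying testability through this symmetry. This paper concerns the classification of all testable properties that have it.

Throughout, $p$ is a fixed prime, $\cS$ is a fixed finite set of colors, and vector spaces are finite-dimensional over $\F_p$. A \emph{coloring} is a function $f\colon V\to\cS$ on a vector space. A \emph{linear-invariant property} is a class $\cP$ of colorings that is closed under composition with linear isomorphisms. It is \emph{subspace-hereditary} if it is also closed under restriction to linear subspaces. Two colorings of $V$ are \emph{$\epsilon$-close} if they differ at no more than $\epsilon|V|$ points, and $f$ is \emph{$\epsilon$-far} from $\cP$ if it is $\epsilon$-close to no member of $\cP$.

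Given $\epsilon>0$, an \emph{oblivious tester} names a positive integer $d=d(\epsilon)$. It is then shown a \emph{sample}: the restriction of $f$ to a uniformly random $d$-dimensional subspace, written in a random basis, or the whole of $f$ if $\dim V<d$. It learns nothing else about $f$ or $V$. The property $\cP$ is \emph{testable} if some such tester always accepts members of $\cP$ and rejects each coloring that is $\epsilon$-far from $\cP$ with probability at least some $\delta(\epsilon)>0$. If one value of $d$ serves for all $\epsilon$, then $\cP$ is \emph{proximity oblivious-testable}, or \emph{PO-testable}.

\begin{defn}
\label{def-semi}
Call a linear-invariant property $\cP$ \emph{semi subspace-hereditary} if it is contained in a subspace-hereditary property $\cQ$ with the following feature: for each $\epsilon>0$ there is an integer $N(\epsilon)$ such that no member of $\cQ$ of dimension at least $N(\epsilon)$ is $\epsilon$-far from $\cP$.
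\end{defn}

\begin{defn}
\label{def-local}
Call a linear-invariant property $\cP$ \emph{locally characterized} if, for some $d$, a coloring of dimension at least $d$ lies in $\cP$ exactly when all of its $d$-dimensional restrictions do.
\end{defn}

We give new proofs of the following two theorems of Tidor and Zhao~\cite{TiZ22}. The first was conjectured by Bhattacharyya, Grigorescu, and Shapira~\cite{BGS15}.

\begin{thm}
\label{main-thm}
The testable linear-invariant properties are exactly the semi subspace-hereditary ones.
\end{thm}

\begin{thm}
\label{main-thm-PO}
The PO-testable linear-invariant properties are exactly the locally characterized ones.
\end{thm}

\begin{rem}
We quote two substantial results, both stated in Section~\ref{sec-prelim}. One is the inverse theorem of Tao and Ziegler~\cite{TZ12}, on which \cite{TiZ22} also relies. The other is the bias--rank theorem of Kaufman and Lovett~\cite{KL08}, which is already an ingredient of \cite{TZ12}. No result of \cite{TiZ22} is used. Like the original proof, ours gives no effective bound on $\delta(\epsilon)$.
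\end{rem}

We next review the earlier work and then describe what changes in the proof.

\subsection{Graph removal lemmas and limits}

Testability of a hereditary property amounts to a removal lemma: an object with few forbidden substructures can be cleared of them by a small modification. For finitely many forbidden induced subgraphs this is due to Alon, Fischer, Krivelevich, and Szegedy~\cite{AFKS00}. They select a very regular piece inside each part of a regular partition and modify the graph to imitate these pieces. Alon and Shapira~\cite{AS08} extended the method to infinite families.

Lov\'asz and Szegedy~\cite{LS10} found a second approach. One takes a convergent sequence of counterexamples, notes that a random sample from the limit almost surely has the property, and shows that a suitable sample is close to a term of the sequence. Austin and Tao~\cite{AT10} and Elek and Szegedy~\cite{ES12} gave limit arguments for hypergraphs. Our overall strategy comes from these works, although we never construct a limit object.

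\subsection{Arithmetic analogs}

Green~\cite{Gre05} introduced regularity and removal lemmas for abelian groups. When one tries to carry over the method of \cite{AFKS00}, the origin causes trouble, since there may be no regular piece to select in the part containing it. Early results therefore needed extra hypotheses. Bhattacharyya, Grigorescu, and Shapira~\cite{BGS15} treated patterns of complexity~1 over $\F_2$. Bhattacharyya, Fischer, Hatami, Hatami, and Lovett~\cite{BFHHL13} treated translation-invariant patterns of bounded complexity. For the translation-invariant setting there is also a limit theory, due to Hatami, Hatami, and Hirst~\cite{HHH14}.

Fox, Tidor, and Zhao~\cite{FTZ22} handled all patterns of complexity~1 by \emph{patching}, that is, by recoloring a neighborhood of the origin with a canonical coloring supplied by Ramsey theory. Tidor and Zhao~\cite{TiZ22} then settled the general case, and theirs is the only proof of it that we know. It uses the equidistribution theory of homogeneous non-classical polynomials~\cite{HHL16}, three nested regularity lemmas, a subatom selection theorem, a higher-order Ramsey theorem, and a supersaturated form of that theorem inside polynomial subvarieties.

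\subsection{Our contributions}

\subsubsection{Lifting}

Let $f_m\colon V_m\to\cS$ be a sequence of colorings in which the forbidden patterns have density tending to zero. Partition each $V_m$ into atoms, the joint level sets of boundedly many polynomials of bounded degree. The main step is the following statement, made precise in Theorem~\ref{lifting}.

\begin{thm}[Informal lifting result]
After a bounded refinement of the partitions, the following holds for most $n$ and most $m\gg n$. There is a set of linear maps $V_n\to V_m$, of density bounded below independently of $m$, such that a random map from this set sends every non-zero point of $V_n$ to an almost uniform point of the corresponding atom of $V_m$.
\end{thm}

To repair $f_n$, choose such a map $A$. Roughly speaking, keep the color of $u$ unless that color is rare for $f_m$ near $Au$, and otherwise replace it by a color that is not rare there. Few points are changed, because $Au$ is uniform in its atom. By the counting lemma, the \emph{entire} new coloring of $V_n$ occurs in $f_m$ with density bounded below, so it contains no forbidden pattern. The atom of the origin plays no special role.

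\subsubsection{Classical polynomials}

Equidistribution is usually obtained by making a family of polynomials satisfy no unexpected relations, and in low characteristic this leads to non-classical polynomials. We instead keep the relations, and record them with auxiliary classical polynomials in several vector variables. We never need to know what the relations are. It is enough that they all follow from finitely many, so that they hold exactly on most $V_n$.

This construction descends from the regularization procedures of Green and Tao~\cite{GT09} and especially Kaufman and Lovett~\cite{KL08}. Removing the rank parameters by an ultrafilter follows \cite{TZ12}. Linear maps that pull back one polynomial or tensor to another are also provided by the universality theorem of Kazhdan and Ziegler~\cite{KZ20} and the restriction theorem of Blatter, Draisma, and Rupniewski~\cite{BDR22}. We need in addition the distribution of $Au$, which we obtain by a second moment argument of the kind used in \cite{BFHHL13, TiZ22}.

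\subsubsection{Unbounded complexity}

The only configuration that we count is a coloring of $V_n$. Thus the relevant Gowers norm can be chosen after $n$, and it suffices to maximize an energy over polynomials of all degrees at once. This replaces the iteration with growing degrees in \cite{TiZ22}.

\section{Colored patterns and removal lemmas}
\label{sec-removal}

As in \cite{TiZ22}, the testing results are deduced from a removal lemma.

\begin{defn}
A \textbf{colored pattern} $H$ in $\ell\geq0$ variables consists of linear forms $L_1,\ldots,L_r$ over $\F_p$ in these variables and a map $\psi\colon[r]\to\cS$. An \textbf{$H$-instance} in $f\colon V\to\cS$ is a tuple $\bx\in V^\ell$ with $f(L_i(\bx))=\psi(i)$ for each $i$. It is \textbf{generic} if its entries are linearly independent. The \textbf{$H$-density} in $f$ is the proportion of tuples in $V^\ell$ that are $H$-instances.
\end{defn}

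\begin{thm}[Removal lemma]
\label{removal}
For each set $\cH$ of colored patterns, finite or infinite, and each $\epsilon>0$, there are a finite $\cH_\epsilon\subseteq\cH$ and a $\delta>0$ with the following property. Every coloring in which all $H\in\cH_\epsilon$ have density at most $\delta$ is $\epsilon$-close to a coloring with no generic instance of any $H\in\cH$.
\end{thm}

This is the main removal lemma of \cite{TiZ22}. We derive it from a statement about sequences in which patterns do not appear.

Fix a non-principal ultrafilter on the positive integers. A statement holds for \textbf{most} $m$ if the set of $m$ for which it holds belongs to the ultrafilter. Finitely many such statements hold simultaneously for most $m$, and a sequence in a finite set takes a single value for most $m$. All limits are taken along the ultrafilter, so every bounded real sequence has a limit. We write $o(1)$ for a quantity whose limit in $m$ is zero.

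\begin{defn}
For colorings $g\colon U\to\cS$ and $f\colon V\to\cS$, let
\[t(g,f):=\Pr_{A\in\Hom(U,V)}(f\circ A=g),\]
where $\Hom(U,V)$ is the set of all linear maps $U\to V$.
\end{defn}

\begin{thm}[Sequential removal lemma]
\label{removal-seq}
Let $f_m\colon V_m\to\cS$, for $m\geq1$, be any sequence of colorings, and let $\epsilon>0$. For most $n$, the coloring $f_n$ is $\epsilon$-close to some $g\colon V_n\to\cS$ with $\lim_m t(g,f_m)>0$.
\end{thm}

\section{Preliminaries on higher-order Fourier analysis}
\label{sec-prelim}

Averages and $L^q$ norms of functions are taken with respect to the uniform probability measure. For $a\in\F_p$, write $e_p(a):=e^{2\pi ia/p}$. A \emph{polynomial} on a vector space is always a classical one: an $\F_p$-valued function given by a polynomial in the coordinates.

\subsection{Gowers norms and counting}

For $h\colon V\to\R$ and $s\geq1$, the \textbf{Gowers norm} $\|h\|_{U^s}\geq 0$ is given by
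\[\|h\|_{U^s}^{2^s}:=\E_{x,z_1,\ldots,z_s\in V}\prod_{I\subseteq[s]}h\Big(x+\sum_{i\in I}z_i\Big).\]
We need the simplest case of the generalized von Neumann inequality (see \cite{GT10}).

\begin{lemma}[Counting lemma]
\label{counting}
Let $u_1,\ldots,u_s\in U$ be non-zero vectors spanning distinct lines. For any $h_1,h_1',\ldots,h_s,h_s'\colon V\to[0,1]$,
\[\abs{\E_{A\in\Hom(U,V)}\prod_{i=1}^s h_i(Au_i)-\E_{A\in\Hom(U,V)}\prod_{i=1}^s h'_i(Au_i)}\leq\sum_{i=1}^s\|h_i-h_i'\|_{U^s}.\]
\end{lemma}

\begin{proof}
By telescoping and symmetry, it suffices to show that $|\E_A\prod_i h_i(Au_i)|\leq\|h_1\|_{U^s}$ for functions with values in $[-1,1]$. Choose linear functionals $\lambda_1,\ldots,\lambda_s$ on $U$ with $\lambda_i(u_1)=1$ for all $i$ and $\lambda_i(u_i)=0$ for $i\geq2$. Replacing $A$ by $A+\sum_i\lambda_i(\cdot)z_i$, with independent uniform $z_i\in V$, does not change its distribution. For fixed $A$, the first factor becomes $h_1(Au_1+z_1+\cdots+z_s)$, and for $i\geq2$ the $i$th factor does not depend on $z_i$. One application of the Cauchy--Schwarz inequality for each $z_i$ eliminates the other factors and leaves $\|h_1\|_{U^s}$.
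\end{proof}

\subsection{The inverse theorem}

We state the inverse theorem with the non-classical polynomial written out in coordinates. Let $|\cdot|\colon\F_p\to\{0,\ldots,p-1\}$ be the standard lift.

\begin{thm}[{Tao--Ziegler \cite[Theorem 1.11 and Lemma 1.7(iii)]{TZ12}}]
\label{inverse}
For $s\geq1$ and $\eta>0$ there is $\kappa=\kappa(p,s,\eta)>0$ with the following property. If $h\colon\F_p^n\to[-1,1]$ has $\|h\|_{U^s}\geq\eta$, then
\[\abs{\E_x h(x)e^{-2\pi iW(x)/p^s}}\geq\kappa\]
for some $W$ that is a non-negative integer combination of monomials of degree less than $s$ in $|x_1|,\ldots,|x_n|$.
\end{thm}

Since we can afford any bounded loss in the degree, a standard digit expansion returns us to classical polynomials. We write $\E[h\mid P^1,\ldots,P^s]$ for the function obtained by averaging $h$ over each joint level set of $P^1,\ldots,P^s$.

\begin{cor}
\label{inverse-classical}
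If $h\colon V\to[-1,1]$ has $\|h\|_{U^s}\geq\eta$, then there are polynomials $P^1,\ldots,P^s$ on $V$ of degree at most $sp^s$ with $\norm{\E[h\mid P^1,\ldots,P^s]}_2\geq\kappa(p,s,\eta)$.
\end{cor}

\begin{proof}
Take $W$ from Theorem~\ref{inverse} and let $P^{i+1}:=\binom{W}{p^i}\bmod p$ for $0\leq i<s$. By Lucas's theorem these are the last $s$ digits of $W$ in base $p$. They determine $e^{-2\pi iW/p^s}$, which gives the lower bound by Cauchy--Schwarz. Write $W=\sum_tW_t$ as a sum of monomials. By Vandermonde's identity, $\binom W{p^i}$ is a sum of products $\prod_t\binom{W_t}{a_t}$ with $\sum_ta_t=p^i$. Each product is an integer-valued function of at most $sp^i$ coordinates, so modulo $p$ it is a polynomial of degree at most $(p-1)sp^i\leq sp^s$.
\end{proof}

\subsection{Bias and rank}

\begin{thm}[{Kaufman--Lovett \cite[Theorem 2]{KL08}}]
\label{bias-rank}
For $j\geq1$ and $\beta>0$ there is $r=r(p,j,\beta)$ with the following property. If $P$ is a polynomial on $V$ of degree at most $j$ and $|\E_xe_p(P(x))|\geq\beta$, then $P=\Gamma(Q^1,\ldots,Q^r)$ for some polynomials $Q^1,\ldots,Q^r$ of degree at most $j-1$ and some function $\Gamma\colon\F_p^r\to\F_p$.
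\end{thm}

\subsection{Polynomial sequences and factors}

From here through Section~\ref{sec-lifting}, fix a sequence of vector spaces $V_1,V_2,\ldots$.

\begin{defn}
A \textbf{polynomial sequence} in $k\geq0$ variables, of degree at most $j$, is a sequence $P=(P_m)$ in which every $P_m$ is a polynomial on $V_m^k$ of degree at most $j$. For $j\geq1$, such a sequence is \textbf{$j$-reducible} if there are finitely many polynomial sequences $Q^1,\ldots,Q^r$ in $k$ variables, of degree at most $j-1$, and a single function $\Gamma$ such that $P_m=\Gamma(Q^1_m,\ldots,Q^r_m)$ for most $m$.
\end{defn}

Thus each variable stands for a vector. We do not identify sequences that agree for most $m$, so $P_n$ makes sense for each individual $n$. A \emph{substitution} replaces the variables by linear forms, possibly zero, in a new list of variables, with the same forms for every $m$. The $j$-reducible sequences in $k$ variables form a vector space containing all sequences of degree at most $j-1$, and substitutions preserve $j$-reducibility.

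\begin{cor}
\label{bias-seq}
Let $j\geq1$. A polynomial sequence $P$ of degree at most $j$ with $\lim_m|\E\, e_p(P_m)|>0$ is $j$-reducible.
\end{cor}

\begin{proof}
For most $m$, Theorem~\ref{bias-rank} applies with the same $\beta$, and hence the same $r$. Put $Q^i_m:=0$ for the other $m$. There are finitely many choices of $\Gamma$, so one of them works for most $m$.
\end{proof}

\begin{defn}
A \textbf{factor} is a finite set $\fB$ of polynomial sequences in one variable, and a \textbf{refinement} of $\fB$ is a factor containing it. Evaluation gives maps $\fB_m\colon V_m\to\F_p^{\fB}$, whose fibers are the \textbf{atoms}. We write $\E[h\mid\fB_m]$ for the result of averaging $h\colon V_m\to\R$ over each atom.
\end{defn}

\section{Arithmetic regularity}
\label{sec-regularity}

The regularity lemma that we need follows from the usual energy argument. The order of quantifiers matters: $s$ and $\eta$ may be chosen after $\fB$.

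\begin{lemma}[Arithmetic regularity]
\label{regularity}
Let $\Sigma$ be a finite set, let $h^\sigma_m\colon V_m\to[0,1]$ for $\sigma\in\Sigma$ and $m\geq1$, and let $\gamma>0$. There is a factor $\fB^0$ with the following property. For every refinement $\fB$ of $\fB^0$, every $s\geq1$, and every $\eta>0$, there is a factor $\fB'$ such that for most $m$ and all $\sigma\in\Sigma$:
\begin{enumerate}[(i)]
\item $\norm{\E[h_m^\sigma\mid\fB'_m]-\E[h_m^\sigma\mid\fB_m]}_2\leq\gamma$;
\item $\norm{h_m^\sigma-\E[h_m^\sigma\mid\fB'_m]}_{U^s}\leq\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $\cE(\fB):=\lim_m\sum_\sigma\norm{\E[h^\sigma_m\mid\fB_m]}_2^2$, and let $\cE^*\leq|\Sigma|$ be its supremum over all factors. If $\fB'$ refines $\fB$, then by Pythagoras's theorem
\begin{equation}
\label{pythagoras}
\cE(\fB')-\cE(\fB)=\lim_m\sum_\sigma\norm{\E[h^\sigma_m\mid\fB'_m]-\E[h^\sigma_m\mid\fB_m]}_2^2\geq0.
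\end{equation}
Choose $\fB^0$ with $\cE(\fB^0)>\cE^*-\gamma^2$. Given $\fB,s,\eta$, let $\kappa:=\kappa(p,s,\eta)$, and let $\fB'$ be the union of $\fB$ with a factor of energy greater than $\cE^*-\kappa^2$. Then (i) follows from \eqref{pythagoras}.

If (ii) does not hold for most $m$, then it fails for a fixed $\sigma$ and most $m$. For these $m$, apply Corollary~\ref{inverse-classical} to $h^\sigma_m-\E[h^\sigma_m\mid\fB'_m]$, and use zero polynomials for the other $m$. Adjoin the resulting $s$ polynomial sequences to $\fB'$ to form $\fB''$. Then $\norm{\E[h^\sigma_m\mid\fB''_m]-\E[h^\sigma_m\mid\fB'_m]}_2\geq\kappa$ for most $m$. Hence $\cE(\fB'')\geq\cE(\fB')+\kappa^2>\cE^*$, a contradiction.
\end{proof}

\section{Lifting}
\label{sec-lifting}

We begin with an example. Suppose that $\fB_m$ consists of the first $r$ coordinates on $V_m$, and let $A\colon V_n\to V_m$ be a random linear map that preserves these coordinates. For every $u\neq0$, the remaining coordinates of $Au$ are uniform. So $Au$ is uniform in its atom, even when this is the atom of the origin. The next theorem says that every factor behaves in this way once it is suitably refined.

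\begin{thm}[Lifting]
\label{lifting}
Every factor $\fB^0$ has a refinement $\fB$ such that, for most $n$, there are sets $E_m\subseteq\Hom(V_n,V_m)$, for $m\geq1$, with the following properties.
\begin{enumerate}[(i)]
\item $\lim_m|E_m|/|\Hom(V_n,V_m)|>0$.
\item For each non-zero $u\in V_n$, the atom $\fB_m^{-1}(\fB_n(u))$ is non-empty for most $m$. If $A$ is uniform in $E_m$, then the distribution of $Au$ is at total variation distance $o(1)$ from the uniform distribution on this atom.
\end{enumerate}
\end{thm}

The set $E_m$ will consist of the maps that preserve a certain finite system of polynomials in several variables, which we now construct.

\subsection{Recording the relations}

Let $d\geq1$ bound the degrees in $\fB^0$. We define finite sets $G_d,G_{d-1},\ldots,G_0$, in this order, where $G_j$ consists of polynomial sequences in $d$ variables of degree at most $j$. Begin with $G_d:=\{P(x_1):P\in\fB^0\}$. Given $G_j$ with $j\geq1$, define for every $k\geq0$
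\begin{align*}
M_j(k)&:=\operatorname{span}_{\F_p}\{P(L_1,\ldots,L_d):P\in G_j,\ L_1,\ldots,L_d\text{ linear forms in }x_1,\ldots,x_k\},\\
R_j(k)&:=\{P\in M_j(k):P\text{ is $j$-reducible}\}.
\end{align*}
These are finite vector spaces. A substitution of linear forms in $k'$ variables maps $M_j(k)$ into $M_j(k')$ and $R_j(k)$ into $R_j(k')$.

As $R_j(d)$ is finite, we can choose a finite set $G_{j-1}$ of sequences of degree at most $j-1$, and functions $\Gamma_{j,P}$, such that for most $m$,
\begin{equation}
\label{relations}
P_m=\Gamma_{j,P}\big((Q_m)_{Q\in G_{j-1}}\big)\qquad\text{for all }P\in R_j(d).
\end{equation}
A $1$-reducible sequence equals a fixed constant for most $m$, so we may take $G_0:=\emptyset$. We set $M_0(k):=\{0\}$. This completes the construction.

Call $m$ \textbf{good} if \eqref{relations} holds for all $j\in[d]$. Most $m$ are good. Say that $\bx\in V_m^k$ and $\bu\in V_n^k$ \textbf{agree} on a set of polynomial sequences if $P_m(\bx)=P_n(\bu)$ for every $P$ in the set. Write $\bx\sim\bu$ if they agree on $M_j(k)$ for all $j\in[d]$.

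Goodness is a condition in only $d$ variables, but it controls the relations in any number of variables. This is what will allow us to take $k=\dim V_n$.

\begin{lemma}
\label{agree}
Let $m,n$ be good, $k\geq0$, and $j\in[d]$. If $\bx\in V_m^k$ and $\bu\in V_n^k$ agree on $M_{j-1}(k)$, then they agree on $R_j(k)$.
\end{lemma}

\begin{proof}
Let $P\in R_j(k)$. For $I\subseteq[k]$, let $P|_I$ be obtained by setting $x_i=0$ for all $i\notin I$. M\"obius inversion gives
\[P=\sum_{J\subseteq[k]}\ \sum_{I\subseteq J}(-1)^{|J\setminus I|}P|_I.\]
At each index, the inner sum collects the monomials that involve coordinates from exactly the vectors $x_i$ with $i\in J$. It therefore vanishes when $|J|>d$. So it suffices to prove agreement on $P|_I$ for $I=\{i_1,\ldots,i_r\}$ with $r\leq d$.

Renaming variables is a substitution, so $P|_I=P'(x_{i_1},\ldots,x_{i_r},0,\ldots,0)$ for some $P'\in R_j(d)$. By \eqref{relations}, at both indices $m$ and $n$ this is the same function $\Gamma_{j,P'}$ of the sequences $Q(x_{i_1},\ldots,x_{i_r},0,\ldots,0)$ with $Q\in G_{j-1}$. These lie in $M_{j-1}(k)$, where $\bx$ and $\bu$ agree.
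\end{proof}

\subsection{Counting extensions}

\begin{lemma}[Extension lemma]
\label{extension}
Let $n$ be good, let $0\leq\ell\leq k$, and let $\bu\in V_n^\ell$ and $\bv\in V_n^{k-\ell}$. There is $c>0$, independent of $m$, such that
\[\E_{\by\in V_m^\ell}\abs{\Pr_{\bz\in V_m^{k-\ell}}\big((\by,\bz)\sim(\bu,\bv)\big)-c\,1_{\by\sim\bu}}=o(1).\]
\end{lemma}

\begin{proof}
View $M_j(\ell)$ as a subspace of $M_j(k)$, using the first $\ell$ variables. For each $j\in[d]$, choose elements of $M_j(k)$ that project to a basis of
\[M_j(k)\big/\big(M_j(\ell)+R_j(k)\big),\]
and say that they have \emph{level} $j$. Let $Q=(Q^1,\ldots,Q^r)$ list the chosen elements of all levels, and put $b:=Q_n(\bu,\bv)\in\F_p^r$. For good $m$, we claim that
\begin{equation}
\label{match}
(\by,\bz)\sim(\bu,\bv)\quad\Longleftrightarrow\quad\by\sim\bu\ \text{ and }\ Q_m(\by,\bz)=b.
\end{equation}
The forward direction is immediate. Conversely, assume the right-hand side. If the two $k$-tuples agree on $M_{j-1}(k)$, then they agree on $R_j(k)$ by Lemma~\ref{agree}. They also agree on $M_j(\ell)$ and on the chosen elements of level $j$, and hence on all of $M_j(k)$. Induction on $j$ proves \eqref{match}.

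Next let $P=\lambda\cdot Q$ with $\lambda\in\F_p^r\setminus\{0\}$. We claim that
\begin{equation}
\label{unbiased}
\E_{\by}\abs{\E_{\bz}e_p(P_m(\by,\bz))}^2=\E_{\by,\bz,\bz'}e_p\big(P_m(\by,\bz)-P_m(\by,\bz')\big)=o(1).
\end{equation}
Let $j$ be the highest level at which $\lambda$ has a non-zero entry, and let $T\in M_j(k)$ be the contribution of that level to $P$. Then $P-T$ has degree at most $j-1$, and $T\notin M_j(\ell)+R_j(k)$. If \eqref{unbiased} fails, then $P(\by,\bz)-P(\by,\bz')$ is $j$-reducible by Corollary~\ref{bias-seq}. Setting $\bz'=\bm0$ and subtracting the terms coming from $P-T$, we find that $T(\by,\bz)-T(\by,\bm0)\in R_j(k)$. But $T(\by,\bm0)\in M_j(\ell)$, so $T\in M_j(\ell)+R_j(k)$. This contradiction proves \eqref{unbiased}.

Finally, by Fourier inversion,
\[\Pr_{\bz}\big(Q_m(\by,\bz)=b\big)=p^{-r}\sum_{\lambda\in\F_p^r}e_p(-\lambda\cdot b)\,\E_{\bz}e_p\big(\lambda\cdot Q_m(\by,\bz)\big).\]
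By \eqref{unbiased}, this function of $\by$ is within $o(1)$ of the constant $p^{-r}$ in $L^1$. Together with \eqref{match}, this gives the lemma with $c=p^{-r}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lifting}]
Let $\fB:=\bigcup_{j=1}^dM_j(1)$. This is a refinement of $\fB^0$, and for single vectors $y\in V_m$ and $u\in V_n$ the relation $y\sim u$ says that $\fB_m(y)=\fB_n(u)$. Let $n$ be good, let $u_1,\ldots,u_k$ be a basis of $V_n$, and define
\[E_m:=\{A\in\Hom(V_n,V_m):(Au_1,\ldots,Au_k)\sim(u_1,\ldots,u_k)\}.\]
The spaces $M_j(k)$ are closed under substitutions, so $E_m$ does not depend on the basis. Note that $(Au_1,\ldots,Au_k)$ is uniform in $V_m^k$ when $A$ is uniform in $\Hom(V_n,V_m)$.

Sequences in no variables have degree at most $0$, so $M_j(0)=R_j(0)$. By Lemma~\ref{agree} and induction on $j$, the empty tuples in $V_m$ and $V_n$ are related by $\sim$ whenever $m$ is good. Thus Lemma~\ref{extension} with $\ell=0$ gives (i).

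For (ii), choose the basis so that $u_1=u$. Let $X_m:=\fB_m^{-1}(\fB_n(u))$ and $\rho_m(y):=\Pr(A\in E_m\mid Au=y)$. Lemma~\ref{extension} with $\ell=1$ gives $\|\rho_m-c1_{X_m}\|_1=o(1)$ for some $c>0$. In particular $\E\rho_m=c\,\E1_{X_m}+o(1)$, and this has a positive limit by (i). Therefore $X_m$ is non-empty for most $m$, and
\[\norm{\frac{\rho_m}{\E\rho_m}-\frac{1_{X_m}}{\E1_{X_m}}}_1=o(1).\]
These two functions are the densities of the two distributions in (ii).
\end{proof}

\section{Proof of removal lemmas}
\label{sec-proof-removal}

The counting lemma allows only one point on each line through the origin. We therefore borrow the projectivization device of \cite{TiZ22} and record all the colors on a line at once. Let $\Sigma:=\cS^{\Fpx}$, and for $f\colon V\to\cS$ define $\ol f\colon V\to\Sigma$ by $\ol f(x):=(f(cx))_{c\in\Fpx}$.

\begin{proof}[Proof of Theorem~\ref{removal-seq}]
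It suffices to treat $0<\epsilon<1$ and to find a $g$ that is $6\epsilon$-close to $f_n$. Put $\gamma:=\epsilon/|\Sigma|$, and let $h_m^\sigma$ be the indicator function of $\{y\in V_m:\ol f_m(y)=\sigma\}$. Take $\fB^0$ from Lemma~\ref{regularity} and its refinement $\fB$ from Theorem~\ref{lifting}.

\textbf{Choice of parameters:}
Let $\nu_m$ be the distribution of $(\fB_m(y),\ol f_m(y))$ for uniform $y\in V_m$. These are distributions on the fixed finite set $\F_p^{\fB}\times\Sigma$, so they have a limit $\nu$. Most $n$ satisfy all of the following:
\begin{itemize}
\item the conclusion of Theorem~\ref{lifting} holds, with sets $E_m$;
\item $\sum_{a,\sigma}|\nu_n(a,\sigma)-\nu(a,\sigma)|<\epsilon$;
\item $f_m(0)=f_n(0)$ for most $m$.
\end{itemize}
Fix such an $n$ and write $U:=V_n$. If $U=\{0\}$, then $g=f_n$ works. Otherwise let $s\geq1$ be the number of lines through the origin in $U$. Choose $\alpha>0$ such that $|E_m|\geq\alpha|\Hom(U,V_m)|$ for most $m$. Let $\cG$ be the set of colorings of $U$ that are $6\epsilon$-close to $f_n$ and agree with it at $0$, and put
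\[\eta:=\frac{\alpha\gamma^s}{4s|\cG|}.\]
Take $\fB'$ from Lemma~\ref{regularity} for these $\fB,s,\eta$, and write
\[F_m^\sigma:=\E[h_m^\sigma\mid\fB_m]\qquad\text{and}\qquad\widetilde F_m^\sigma:=\E[h_m^\sigma\mid\fB'_m].\]

\textbf{Few colors become rare:}
Say that $\sigma\in\Sigma$ is \emph{rare at} $y\in V_m$ if $\widetilde F_m^\sigma(y)<\gamma$. Since $\sum_\sigma\widetilde F^\sigma_m(y)=1$, at every $y$ some $\sigma$ is not rare. Let $b_m(a,\sigma)$ be the proportion of the atom $\fB_m^{-1}(a)$ at which $\sigma$ is rare, or $0$ if the atom is empty. By Lemma~\ref{regularity}(i), for most $m$,
\begin{equation}
\label{rare}
\sum_{a,\sigma}\nu_m(a,\sigma)b_m(a,\sigma)=\E_{y\in V_m}\sum_{\sigma\text{ rare at }y}F_m^\sigma(y)\leq\sum_\sigma\big(\gamma+\|F_m^\sigma-\widetilde F_m^\sigma\|_1\big)\leq2\epsilon.
\end{equation}
For non-zero $u\in U$, let
\[q_m(u):=\Pr_{A\in E_m}\big(\ol f_n(u)\text{ is rare at }Au\big).\]
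Theorem~\ref{lifting}(ii) gives $q_m(u)=b_m(\fB_n(u),\ol f_n(u))+o(1)$. Hence, by \eqref{rare} and the choice of $n$, for most $m$,
\begin{equation}
\label{few}
\frac1{|U|}\sum_{u\neq0}q_m(u)\leq\sum_{a,\sigma}\nu_n(a,\sigma)b_m(a,\sigma)+o(1)\leq3\epsilon.
\end{equation}
Now fix an $m$ that satisfies all the statements above that hold for most $m$, including Lemma~\ref{regularity}(ii).

\textbf{Recoloring:}
On each line through the origin in $U$, choose a non-zero point that minimizes $q_m$. Call these points $u_1,\ldots,u_s$. For $A\in E_m$, obtain $g_A$ from $f_n$ as follows. Whenever $\ol f_n(u_i)$ is rare at $Au_i$, recolor the $p-1$ non-zero multiples of $u_i$ so that $\ol g_A(u_i)$ is not rare at $Au_i$. Leave all other points alone.

For uniform $A\in E_m$, the expected number of points changed is at most
\[(p-1)\sum_{i=1}^sq_m(u_i)\leq\sum_{u\neq0}q_m(u)\leq3\epsilon|U|,\]
by \eqref{few}. By Markov's inequality, $g_A\in\cG$ for at least half of the maps $A\in E_m$. Moreover $\widetilde F_m^{\ol g_A(u_i)}(Au_i)\geq\gamma$ for every $i$. All the functions $\widetilde F_m^\sigma$ are non-negative, so
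\begin{equation}
\label{model-count}
\sum_{g\in\cG}\E_{A\in\Hom(U,V_m)}\prod_{i=1}^s\widetilde F_m^{\ol g(u_i)}(Au_i)\geq\frac{\alpha\gamma^s}2.
\end{equation}

\textbf{Counting:}
Each $g\in\cG$ satisfies $g(0)=f_m(0)$, and therefore
\[t(g,f_m)=\E_{A\in\Hom(U,V_m)}\prod_{i=1}^sh_m^{\ol g(u_i)}(Au_i).\]
By Lemma~\ref{counting} and Lemma~\ref{regularity}(ii), this differs from the corresponding term of \eqref{model-count} by at most $s\eta$. Thus
\[\sum_{g\in\cG}t(g,f_m)\geq\frac{\alpha\gamma^s}2-s\eta|\cG|=\frac{\alpha\gamma^s}4.\]
This holds for most $m$, and neither the finite set $\cG$ nor the lower bound depends on $m$. Hence some $g\in\cG$ has $\lim_mt(g,f_m)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{removal}]
There are only countably many patterns, so $\cH$ is the union of a chain of finite sets $\cH^1\subseteq\cH^2\subseteq\cdots$. Suppose that the theorem fails for some $\epsilon$. Then for each $m$ there is a coloring $f_m\colon V_m\to\cS$ in which every $H\in\cH^m$ has density at most $1/m$, although every coloring $\epsilon$-close to $f_m$ has a generic instance of a pattern in $\cH$.

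Theorem~\ref{removal-seq} gives an $n$ and a coloring $g$ that is $\epsilon$-close to $f_n$ and has $\lim_mt(g,f_m)>0$. Let $(u_1,\ldots,u_\ell)$ be a generic instance in $g$ of some $H\in\cH$. For uniform $A\in\Hom(V_n,V_m)$, the tuple $(Au_1,\ldots,Au_\ell)$ is uniform in $V_m^\ell$, and it is an $H$-instance in $f_m$ whenever $f_m\circ A=g$. So $t(g,f_m)$ is at most the $H$-density in $f_m$, which tends to zero. This is a contradiction.
\end{proof}

\section{Proof of property testing results}
\label{sec-testing}

The remaining deductions are routine (compare \cite{BGS15, TiZ22}), and we include both directions of each theorem. For a linear-invariant class $\cF$ of colorings, call $f$ \emph{$\cF$-free} if no restriction of $f$ to a subspace lies in $\cF$.

\begin{lemma}
\label{sampling}
For every such $\cF$ and every $\epsilon>0$, there are an integer $k_0\geq1$ and a $\delta>0$ with the following property. If $f\colon V\to\cS$ is $\epsilon$-far from being $\cF$-free and $\dim V\geq k_0$, then for some $\ell\leq k_0$, at least a $\delta$-fraction of the $\ell$-dimensional subspaces $U\leq V$ have $f|_U\in\cF$.
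\end{lemma}

\begin{proof}
Regard each $\psi\colon\F_p^\ell\to\cS$ in $\cF$ as the pattern that gives the form $\sum_ic_ix_i$ the color $\psi(c)$, for every $c\in\F_p^\ell$. Let $\cH$ be the set of these patterns. A coloring is $\cF$-free exactly when it has no generic instance of any of them. Apply Theorem~\ref{removal}, and call the resulting constant $2\delta$. Let $\ell_0$ bound the number of variables of the patterns in $\cH_\epsilon$, and choose $k_0>\ell_0$ with $p^{\ell_0-k_0}\leq\delta$.

If $f$ is as in the statement, then some $H\in\cH_\epsilon$, in $\ell\leq\ell_0$ variables, has density greater than $2\delta$. At most a $p^{\ell}/|V|\leq\delta$ fraction of $\ell$-tuples are linearly dependent. So at least a $\delta$-fraction of the independent $\ell$-tuples are $H$-instances. The span of a uniform independent tuple is a uniform $\ell$-dimensional subspace, and the lemma follows.
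\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Suppose that $\cP$ has a tester using dimension $d(\epsilon)$. Let $\cQ$ consist of the colorings isomorphic to a restriction of a member of $\cP$. This property is subspace-hereditary and contains $\cP$. If $f\in\cQ$ has dimension at least $d(\epsilon)$, then every possible sample from $f$ is a possible sample from a member of $\cP$, and so is always accepted. Thus $f$ is not $\epsilon$-far from $\cP$, and Definition~\ref{def-semi} holds with $N(\epsilon)=d(\epsilon)$.

Conversely, let $\cQ$ and $N$ be as in Definition~\ref{def-semi}. Let $\cF$ be the complement of $\cQ$, so that the $\cF$-free colorings are the members of $\cQ$. Take $k_0$ and $\delta$ from Lemma~\ref{sampling} with parameter $\epsilon/2$, and set $d:=\max\{k_0,N(\epsilon/2)\}$. The tester accepts a sample of dimension less than $d$ if it lies in $\cP$, accepts a sample of dimension $d$ if it lies in $\cQ$, and otherwise rejects.

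Members of $\cP$ are always accepted, and inputs of dimension less than $d$ are decided exactly. Suppose that $f$ has dimension at least $d$ and is $\epsilon$-far from $\cP$. Every member of $\cQ$ on the same space is $(\epsilon/2)$-close to a member of $\cP$, so $f$ is $(\epsilon/2)$-far from $\cQ$. Take $\ell\leq d$ from Lemma~\ref{sampling}. A uniform $\ell$-dimensional subspace of the sampled subspace is a uniform $\ell$-dimensional subspace of the domain. Hence with probability at least $\delta$ the sample has a restriction outside $\cQ$. In that case the sample itself lies outside $\cQ$ and is rejected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm-PO}]
Suppose that $\cP$ has a tester using a fixed dimension $d$. A coloring outside $\cP$ is $\epsilon$-far from $\cP$ for all small $\epsilon$. So a coloring lies in $\cP$ exactly when, for every $\epsilon$, each of its possible samples is accepted with probability $1$. For a coloring of dimension at least $d$, the possible samples are precisely those of its $d$-dimensional restrictions. Therefore $\cP$ is locally characterized.

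Conversely, let $d$ be as in Definition~\ref{def-local}. The tester uses dimension $d$ and accepts exactly when the sample lies in $\cP$. It always accepts members of $\cP$, and it rejects every other coloring with positive probability. Let $\cF$ be the class of $d$-dimensional colorings outside $\cP$. In dimension at least $d$, being $\cF$-free is the same as lying in $\cP$. Given $\epsilon$, apply Lemma~\ref{sampling}, in which necessarily $\ell=d$. It shows that colorings of dimension at least $\max\{k_0,d\}$ that are $\epsilon$-far from $\cP$ are rejected with probability at least $\delta$. Up to isomorphism there are finitely many colorings of smaller dimension, so after decreasing $\delta$ the bound holds in every dimension.
\end{proof}

\begin{rem}
The same proofs apply over any finite field $\F_q$ of characteristic $p$. Take linear maps, linear forms, subspaces, and lines over $\F_q$, and use $q$ in place of $p$ in Sections~\ref{sec-proof-removal} and~\ref{sec-testing}. Polynomials remain $\F_p$-valued polynomials on the underlying $\F_p$-vector spaces, so the two quoted theorems are used unchanged.
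\end{rem}

\end{document}
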